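\documentclass[12pt]{article}
\usepackage{latexsym, amsmath, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\adL}{\mathrm{ad}_{\Lambda}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\oomega}{\overline\omega}
\newcommand{\oZ}{\overline Z}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\lieh}{\mathfrak{h}}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\hfill \rule{2.3mm}{2.3mm} \vspace{0.2in}}

\begin{document}
\title{\bf A Short Proof of Degeneracy for \\ Holomorphic Poisson Cohomology \\ on Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Fino and Poon proved that a nilmanifold with an abelian complex structure, of complex dimension at least two, carries a non-zero holomorphic Poisson structure whose spectral sequence degenerates at $E_2$ and is computed by invariant tensors. We give a short proof of this theorem, including the reduction to invariant tensors. That reduction follows from one observation: along a central series, invariant $(0,1)$-vector fields act on harmonic forms by operators which are both normal and nilpotent. An example shows that $E_2$ cannot be replaced by $E_1$.
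\end{abstract}

\section{Introduction}

Holomorphic Poisson structures are among the basic examples in generalized complex geometry \cite{Marco}. Their cohomology is that of a bi-complex \cite{Xu}, and so it is the limit of a spectral sequence which starts from Dolbeault cohomology with values in polyvector fields. The question of when this sequence degenerates was taken up in \cite{CGP}.

For nilmanifolds with abelian complex structures, Chen, Fino and Poon \cite{CFP} proved two results. The first says that invariant tensors compute the first level of the spectral sequence. The second, their main theorem, provides a non-zero holomorphic Poisson structure for which the sequence degenerates at the second level. These are Theorems \ref{invariant} and \ref{main} below. Their proof of Theorem \ref{invariant} is an induction over holomorphic torus fibrations. Each step uses direct image sheaves, a Leray spectral sequence, and a comparison of two further spectral sequences. Their proof of Theorem \ref{main} separates two cases according to the dimension of the center, and then four according to bi-degree.

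There is another route to Theorem \ref{invariant}. Angella, Calamai and Kasuya \cite{ACK} reduce it, by repeated use of the five lemma, to the Dolbeault analogue of Nomizu's theorem. For abelian complex structures that analogue is proved in \cite{Console-Fino, CFGU}, again with fibrations and their spectral sequences. A recent preprint of Hasegawa, Sillari and Tomassini \cite{HST} treats all invariant complex structures, using polynomial uniformization, weighted $L^2$-estimates and group cohomology. On the algebraic side, Poon and Simanyi \cite{PS1, PS2} take Theorem \ref{invariant} as given and study degeneracy at the first level. In \cite{PS2} they construct the Poisson structure without cases, from a basis adapted to a central series.

In this note we prove both theorems from the definitions and the Hodge theorem. The new part is the proof of Theorem \ref{invariant} in Section \ref{harmonic}. It uses no fibration, rationality of subalgebras, spectral sequence or exact sequence, and it does not assume the case of trivial coefficients. It is modeled on the classical argument, via Cartan's formula, that Killing fields annihilate harmonic forms. Hodge theory for invariant metrics was used in \cite{Console-Fino, Rolle} to show that invariant cohomology injects into Dolbeault cohomology. Here it gives surjectivity as well.

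Sections \ref{Poisson} and \ref{differentials} deduce Theorem \ref{main}, and they streamline known ideas. The bivector and the splitting of the invariant complex are those of \cite{PS2}, and the device of discarding one component of a primitive comes from \cite{CFP}. Together they dispose of all bi-degrees and all higher differentials at once. We end with an example showing that the theorem is sharp.

\section{The Poisson bi-complex}

We follow the conventions of \cite{CFP}. For a complex manifold $M$, let $A^{p,q}$ be the space of smooth $(0,q)$-forms with values in $\Theta^p=\wedge^pTM^{1,0}$. The exterior algebra $A=\oplus A^{p,q}$ carries the Dolbeault operator $\dbar$ and the Schouten bracket. If $V$ is a $(1,0)$-vector field, then $(\dbar V)(\oZ)=[\oZ,V]^{1,0}$ for every $(0,1)$-vector field $\oZ$. The operator $[V,-]$ is the derivation of $A$ which is the Lie bracket on vector fields and sends a $(0,1)$-form $\oomega$ to $\iota_Vd\oomega$. For two $(1,0)$-vector fields,
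\begin{equation}\label{Leibniz}
[U\wedge V,\alpha]=U\wedge[V,\alpha]-V\wedge[U,\alpha].
\end{equation}

A holomorphic Poisson structure is an element $\Lambda\in A^{2,0}$ with $\dbar\Lambda=0$ and $[\Lambda,\Lambda]=0$. The operators $\adL=[\Lambda,-]$ and $\dbar$ then make $A$ a bi-complex. The cohomology of $\dbar_\Lambda=\dbar+\adL$ is the Poisson cohomology $H^\bullet_\Lambda(M)$. The finite filtration $F^p=\oplus_{p'\geq p}A^{p',\bullet}$ gives a spectral sequence converging to it, with
\[
E_1^{p,q}=H^q(M,\Theta^p),\qquad d_1=\adL.
\]
Every differential $d_r$ is induced by $\dbar_\Lambda$. Hence a class in $E_2^{p,q}$ is annihilated by all $d_r$, $r\geq2$, if it is represented by the $(p,q)$-component of a $\dbar_\Lambda$-closed element of $F^p$.

\section{Abelian complex structures on nilmanifolds}

From now on $M=\Gamma\backslash G$, where $G$ is a connected, simply connected nilpotent Lie group and $\Gamma$ is a co-compact lattice. Left-invariant tensors on $G$ descend to $M$, and we call them invariant. We fix an invariant complex structure $J$ which is abelian, that is, $[JX,JY]=[X,Y]$ on the Lie algebra $\lieg$. Equivalently, $\lieg^{1,0}$ and $\lieg^{0,1}$ are abelian subalgebras of $\lieg_\CC$. Let $n=\dim_\CC M$.

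The next lemma is well known \cite{CFGU, Salamon}. It gives the ascending basis of \cite{PS2}, numbered in reverse.

\begin{lemma}\label{basis}
There is a basis $Z_1,\dots,Z_n$ of $\lieg^{1,0}$ such that the spaces $\liea_0=0$ and $\liea_k=\mathrm{span}_\CC\{Z_j,\oZ_j:j\leq k\}$ satisfy
\begin{equation}\label{central}
[\liea_k,\lieg_\CC]\subseteq\liea_{k-1},\qquad 1\leq k\leq n.
\end{equation}
\end{lemma}
\bproof
Suppose that $Z_1,\dots,Z_{k-1}$ have been chosen, with $k\leq n$. Then $\liea_{k-1}$ is the complexification of a proper ideal $\lieh$ of $\lieg$. The nilpotent algebra $\lieg/\lieh$ has non-zero center, so there is $X\in\lieg\setminus\lieh$ with $[X,\lieg]\subseteq\lieh$. Since $[JX,Y]=-[X,JY]$, also $[JX,\lieg]\subseteq\lieh$. Take $Z_k=X-iJX$.
\eproof

Fix such a basis, with dual basis $\omega_1,\dots,\omega_n$. The invariant elements of $A$ form the exterior algebra $B=\oplus B^{p,q}$ on the $\oomega_j$ and the $Z_j$, and
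\[
A^{p,q}=C^\infty(M)\otimes B^{p,q}
=C^\infty(M)\otimes\wedge^q\lieg^{*(0,1)}\otimes\wedge^p\lieg^{1,0}.
\]
We use the following operators on the three factors.
\begin{itemize}
\item On the first, $D_X$ is differentiation along $X\in\lieg_\CC$. Thus $[D_X,D_Y]=D_{[X,Y]}$.
\item On the second, $\varepsilon_j$ is left multiplication by $\oomega_j$ and $\iota_j$ is contraction with $\oZ_j$. Thus $\varepsilon_j\iota_k+\iota_k\varepsilon_j=\delta_{jk}$.
\item On the third, $N_j$ is the derivation extending $V\mapsto[\oZ_j,V]^{1,0}$. It is nilpotent, because by (\ref{central}) it lowers the sum of the indices of a monomial $Z_{i_1}\wedge\cdots\wedge Z_{i_p}$.
\end{itemize}
Operators on different factors commute. As $\lieg^{0,1}$ is abelian, $\dbar\oomega_j=0$ for all $j$, and the Leibniz rule gives
\begin{equation}\label{dbar}
\dbar=\sum_{j=1}^n\varepsilon_j\,(D_{\oZ_j}+N_j).
\end{equation}
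In particular $(B^{p,\bullet},\dbar)$ is a subcomplex of $(A^{p,\bullet},\dbar)$. Denote its cohomology by $H^q(\lieg^{p,0})$.

\begin{theorem}[\cite{CFP}]\label{invariant}
For all $p$ and $q$, the inclusion $B\subseteq A$ induces an isomorphism $H^q(\lieg^{p,0})\cong H^q(M,\Theta^p)$.
\end{theorem}

\section{The proof of Theorem \ref{invariant}}\label{harmonic}

Give $M$ and $\Theta^p$ the invariant Hermitian metrics for which the monomials in the $\oomega_j$ and $Z_j$ are orthonormal. The divergence of an invariant vector field is constant and has integral zero, so it vanishes. The formal $L^2$-adjoints are therefore
\begin{equation}\label{adjoint}
D_X^*=-D_{\overline X},\qquad
\dbar^*=\sum_{j=1}^n\iota_j\,(-D_{Z_j}+N_j^*).
\end{equation}
By (\ref{dbar}) and (\ref{adjoint}), for all $X\in\lieg_\CC$,
\begin{equation}\label{commutators}
[D_X,\dbar]=\sum_j\varepsilon_jD_{[X,\oZ_j]},\qquad
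[D_X,\dbar^*]=-\sum_j\iota_jD_{[X,Z_j]}.
\end{equation}

Fix $p$ and $q$, and let $\HH=\{\alpha\in A^{p,q}:\dbar\alpha=0,\ \dbar^*\alpha=0\}$. The Hodge theorem, valid for any Hermitian holomorphic vector bundle on a compact Hermitian manifold \cite[Chapter IV]{Wells}, states that $\HH$ is finite-dimensional and that the natural map $\HH\to H^q(M,\Theta^p)$ is an isomorphism.

\begin{lemma}\label{key}
Every element of $\HH$ is invariant.
\end{lemma}
\bproof
We show by induction on $k$ that $D_X\HH=0$ for all $X\in\liea_k$. This is trivial for $k=0$. Assume it for $k-1$. For $X\in\liea_k$, both commutators in (\ref{commutators}) vanish on $\HH$ by (\ref{central}), so $D_X$ preserves $\HH$. Let $T$ be the restriction of $D_{\oZ_k}$ to $\HH$. By (\ref{adjoint}), $T^*$ is the restriction of $-D_{Z_k}$.

\emph{The operator $T$ is normal.} Indeed $[T,T^*]$ is the restriction of $D_{[Z_k,\oZ_k]}$, and $[Z_k,\oZ_k]\in\liea_{k-1}$.

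\emph{The operator $T$ is nilpotent.} Since $\lieg^{0,1}$ is abelian, $D_{\oZ_k}$ commutes with $\dbar$ on all of $A$. Moreover, (\ref{dbar}) gives Cartan's formula
\[
\dbar\,\iota_k+\iota_k\,\dbar=D_{\oZ_k}+N_k.
\]
So $-N_k$ is a chain map homotopic to $D_{\oZ_k}$. As $N_k$ is nilpotent, $D_{\oZ_k}$ induces a nilpotent map on $H^q(M,\Theta^p)$. The Hodge isomorphism identifies this map with $T$.

A normal nilpotent operator is zero. Thus $T=T^*=0$, which completes the induction. For $k=n$ we find that the coefficients of an element of $\HH$ are annihilated by all of $\lieg_\CC$. They are therefore constant.
\eproof

Both $\dbar$ and $\dbar^*$ preserve the finite-dimensional space $B$. Hence the orthogonal complement of $\dbar B^{p,q-1}$ in $B^{p,q}\cap\ker\dbar$ is $B^{p,q}\cap\HH$, which is $\HH$ by Lemma \ref{key}. In the sequence
\[
\HH\longrightarrow H^q(\lieg^{p,0})\longrightarrow H^q(M,\Theta^p),
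\]
the first map and the composite are thus isomorphisms. So is the second map, and Theorem \ref{invariant} is proved.
\eproof

We can now state the main theorem. The condition $n\geq2$ is implicit in \cite{CFP}, since a curve has no non-zero bivector field of type $(2,0)$.

\begin{theorem}[\cite{CFP}]\label{main}
Let $M$ be a nilmanifold with an abelian complex structure, of complex dimension $n\geq2$. Then $M$ has a non-zero invariant holomorphic Poisson structure $\Lambda$ for which $d_r=0$ for all $r\geq2$. Consequently, as vector spaces,
\begin{equation}\label{formula}
H^k_\Lambda(M)\cong\bigoplus_{p+q=k}E_2^{p,q}\cong\bigoplus_{p+q=k}
\frac{\ker\bigl(\adL:H^q(\lieg^{p,0})\to H^q(\lieg^{p+1,0})\bigr)}
{\mathrm{im}\bigl(\adL:H^q(\lieg^{p-1,0})\to H^q(\lieg^{p,0})\bigr)}.
\end{equation}
\end{theorem}

\section{Construction of the Poisson structure}\label{Poisson}

Let $B_0$ be the subalgebra of $B$ generated by $Z_1,\dots,Z_n$ and $\oomega_2,\dots,\oomega_n$, so that
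\begin{equation}\label{split}
B=B_0\oplus(\oomega_1\wedge B_0).
\end{equation}

\begin{proposition}[cf.\ \cite{PS2}]\label{structure}
The bivector $\Lambda=Z_1\wedge Z_2$ is a holomorphic Poisson structure. The operator $\dbar$ preserves both summands in {\rm(\ref{split})}, while
\[
\adL B\subseteq B_0,\qquad \adL B_0=0.
\]
\end{proposition}
\bproof
By (\ref{central}), $N_jZ_1=0$ and $N_jZ_2\in\CC Z_1$. So $N_j\Lambda=0$ for all $j$, and $\dbar\Lambda=0$. As $\lieg^{1,0}$ is abelian, $[\Lambda,\Lambda]=0$.

Since $\oZ_1$ is central, $N_1=0$. On $B$ we then have $\dbar=\sum_{j\geq2}\varepsilon_jN_j$, which preserves both summands.

The derivation $[Z_k,-]$ annihilates $\lieg^{1,0}$, and
\[
[Z_k,\oomega_j]=-\sum_\ell\oomega_j([Z_k,\oZ_\ell])\,\oomega_\ell.
\]
By (\ref{central}), a term of this sum vanishes unless $j<k$ and $j<\ell$. Hence $[Z_1,B]=0$, $[Z_2,B_0]=0$ and $[Z_2,\oomega_1]\in B_0$. For $u,v\in B_0$, formula (\ref{Leibniz}) now gives
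\[
\adL(u+\oomega_1\wedge v)=Z_1\wedge[Z_2,\oomega_1]\wedge v.
\]
This lies in $B_0$, and it vanishes when $v=0$.
\eproof

\section{Vanishing of the maps $d_r$}\label{differentials}

Take $\Lambda=Z_1\wedge Z_2$ and any class in $E_2^{p,q}$. By the surjectivity in Theorem \ref{invariant}, the class is represented by a $\dbar$-closed $\alpha\in B^{p,q}$ such that $\adL\alpha$ is $\dbar$-exact. By the injectivity, $\adL\alpha=\dbar\beta$ for some $\beta\in B^{p+1,q-1}$, where $B^{p+1,-1}=0$.

Since $\adL\alpha\in B_0$ and $\dbar$ respects (\ref{split}), we may replace $\beta$ by its component in $B_0$. Then $\adL\beta=0$, and
\[
\dbar_\Lambda(\alpha-\beta)=\dbar\alpha+(\adL\alpha-\dbar\beta)-\adL\beta=0.
\]
So $\alpha$ is the $(p,q)$-component of a $\dbar_\Lambda$-closed element of $F^p$. As the class was arbitrary, $d_r=0$ for all $r\geq2$. The first isomorphism in (\ref{formula}) follows from $E_2=E_\infty$, and the second from Theorem \ref{invariant}. This proves Theorem \ref{main}.
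\eproof

The argument covers the particular Poisson structures used in \cite{CFP}. Each of them is $C\wedge V$, where $C,V\in\lieg^{1,0}$ are independent, $C$ is central and $[V,\lieg_\CC]\subseteq\mathrm{span}_\CC\{C,\overline C\}$. The construction in Lemma \ref{basis} can then start with $Z_1=C$ and $Z_2=V$.

\section{An example}

Examples in which $d_1\neq0$ for a bivector of the above kind are given in \cite{PS1, PS2}. We check here that it can be impossible to achieve $d_1=0$ by any non-zero choice of $\Lambda$. Consider the structure equations
\[
d\omega_1=\omega_3\wedge\oomega_2,\qquad
d\omega_2=\omega_3\wedge\oomega_3,\qquad
d\omega_3=0.
\]
They define one of the known abelian complex structures on six-dimensional nilpotent Lie algebras; see \cite{COUV}. The real and imaginary parts of the $\omega_j$ have rational structure constants, so the group has a lattice by Mal'cev's criterion \cite{Malcev}. Let $M$ be the quotient.

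\begin{proposition}
Every non-zero holomorphic Poisson structure on $M$ has $d_1\neq0$.
\end{proposition}
\bproof
The non-zero brackets are given by
\[
[\oZ_3,Z_3]=Z_2-\oZ_2,\qquad [\oZ_2,Z_3]=Z_1,\qquad [Z_2,\oZ_3]=\oZ_1.
\]
Hence $\dbar Z_1=\dbar Z_2=0$ and $\dbar Z_3=\oomega_2\wedge Z_1+\oomega_3\wedge Z_2$. With $\Lambda=Z_1\wedge Z_2$, we obtain
\[
\dbar(Z_1\wedge Z_3)=\oomega_3\wedge\Lambda,\qquad
\dbar(Z_2\wedge Z_3)=-\oomega_2\wedge\Lambda.
\]
By Theorem \ref{invariant} with $q=0$, every holomorphic bivector field is invariant. It is therefore a constant multiple of $\Lambda$. Finally, $\adL\oomega_1=\oomega_3\wedge Z_1$ does not lie in $\dbar B^{1,0}=\CC\,\dbar Z_3$. By Theorem \ref{invariant} again, $d_1[\oomega_1]\neq0$.
\eproof

\begin{thebibliography}{99}

\bibitem{ACK} D. Angella, S. Calamai and H. Kasuya, {\it Cohomologies of generalized complex manifolds and nilmanifolds}, J. Geom. Anal. {\bf 27} (2017); arXiv:1405.0981.

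\bibitem{COUV} M. Ceballos, A. Otal, L. Ugarte and R. Villacampa, {\it Invariant complex structures on 6-nilmanifolds: classification, Fr\"olicher spectral sequence and special Hermitian metrics}, J. Geom. Anal. {\bf 26} (2016), 252--286.

\bibitem{CFP} Z. Chen, A. Fino and Y.-S. Poon, {\it Holomorphic Poisson structures and its cohomology on nilmanifolds}, Differential Geom. Appl. {\bf 44} (2016); arXiv:1509.01115.

\bibitem{CGP} Z. Chen, D. Grandini and Y.-S. Poon, {\it Holomorphic Poisson cohomology}, Complex Manifolds {\bf 2} (2015); arXiv:1408.0448.

\bibitem{Console-Fino} S. Console and A. Fino, {\it Dolbeault cohomology of compact nilmanifolds}, Transform. Groups {\bf 6} (2001), 111--124.

\bibitem{CFGU} L. A. Cordero, M. Fern\'andez, A. Gray and L. Ugarte, {\it Compact nilmanifolds with nilpotent complex structures: Dolbeault cohomology}, Trans. Amer. Math. Soc. {\bf 352} (2000), 5405--5433.

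\bibitem{Marco} M. Gualtieri, {\it Generalized complex geometry}, Ann. of Math. {\bf 174} (2011), 75--123.

\bibitem{HST} K. Hasegawa, L. Sillari and A. Tomassini, {\it Invariant forms compute the Dolbeault cohomology of complex nilmanifolds}, preprint (2026), arXiv:2607.26786.

\bibitem{Xu} C. Laurent-Gengoux, M. Sti\'enon and P. Xu, {\it Holomorphic Poisson manifolds and holomorphic Lie algebroids}, Int. Math. Res. Not. (2008), rnn088.

\bibitem{Malcev} A. I. Mal'cev, {\it On a class of homogeneous spaces}, Amer. Math. Soc. Translation No. 39 (1951).

\bibitem{PS1} Y. S. Poon and J. Simanyi, {\it A Hodge-type decomposition of holomorphic Poisson cohomology on nilmanifolds}, Complex Manifolds {\bf 4} (2017); arXiv:1710.10950.

\bibitem{PS2} Y. S. Poon and J. Simanyi, {\it Algebraic structure of holomorphic Poisson cohomology on nilmanifolds}, Complex Manifolds {\bf 6} (2019); arXiv:1809.03660.

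\bibitem{Rolle} S. Rollenske, {\it Lie-algebra Dolbeault cohomology and small deformations of nilmanifolds}, J. London Math. Soc. {\bf 79} (2009); arXiv:0709.0467.

\bibitem{Salamon} S. M. Salamon, {\it Complex structures on nilpotent Lie algebras}, J. Pure Appl. Algebra {\bf 157} (2001), 311--333.

\bibitem{Wells} R. O. Wells, {\it Differential Analysis on Complex Manifolds}, 3rd ed., Graduate Texts in Mathematics {\bf 65}, Springer, 2008.

\end{thebibliography}

\end{document}
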